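\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\KE{\mathcal{K}_e}
\def\eop{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\parindent0pt
\parskip6pt

\title{On the cone-chord measures of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $q$-th cone-chord measures of origin-symmetric convex bodies in $\RR^n$ for $1<q<n+1$: the subspace mass inequality, which Lutwak, Xi, Yang and Zhang showed to be sufficient, is also necessary. Using the recently proved logarithmic Brunn-Minkowski inequality, we show that the measure determines the body. This solves the even chord log-Minkowski problem for $1<q<n+1$. For every other $q>0$ uniqueness fails. Our argument also gives uniqueness in the even dual Minkowski problem for $0<q<n$.
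\end{abstract}

\section{Introduction, integral formulas and results}

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ2} characterized the cone-volume measures of origin-symmetric convex bodies in $\RR^n$. They are the non-zero finite even measures $\mu$ on $S^{n-1}$ such that
$$\mu(L\cap S^{n-1})\le \frac{\dim L}{n}\ \mu(S^{n-1})$$
for all subspaces $L$, where equality for some $L$ forces the remaining mass to lie in a complementary subspace.

Lutwak, Xi, Yang and Zhang \cite{LXYZ} replaced the volume by the integral of the $q$-th power of the chord length. The cone-volume measure then becomes the {\em cone-chord measure} $G_q(K,\cdot)$, and their {\em chord log-Minkowski problem} asks for necessary and sufficient conditions for a measure to be of this form. They also asked whether the solution is unique. For $1<q<n+1$ they proved that an even measure is the cone-chord measure of a symmetric body if it satisfies the subspace mass inequality \eqref{mass} below. Sufficient conditions were later given for non-even measures by Guo, Xi and Zhao \cite{GXZ}, for $0<q<1$ by Qin \cite{Q}, and for a wider family of measures by Zhang \cite{Z}. To our knowledge, the converse was available only in part, through the bound $2\dim L/(n+q-1)$ of \cite{LXYZ} for integer $q$, and uniqueness was open. We prove the converse for all $1<q<n+1$, and we decide the uniqueness question for symmetric bodies for all $q>0$.

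A related family are the dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. For $0<q<n$, those of symmetric bodies were characterized in \cite{BHP} and \cite{BLYZZ}. Xiong and Yang \cite{XY} proved that they determine the body if $n=2$, and that this fails for $q>n$ in every dimension. In Section \ref{dual} we obtain uniqueness for $0<q<n$ and all $n$.

We need some notation. Let $n\ge2$, let $B$ be the Euclidean unit ball, $\kappa_n=vol_n(B)$, and let $\KE^n$ be the set of origin-symmetric convex bodies in $\RR^n$. We write $h_K$, $\rho_K$ and $S_K$ for the support function, the radial function and the surface area measure of $K$, and $\nu_K$ for its outer unit normal, defined almost everywhere; see \cite{Sc}. Integrals over hypersurfaces refer to surface measure. For a measure $\mu$ on the sphere, $|\mu|$ is its total mass and $\mu(L)$ stands for $\mu(L\cap S^{n-1})$. The Wulff shape of a positive continuous function $h$ on $S^{n-1}$ is
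$$[h]:=\{x\in\RR^n \ |\ \langle x,u\rangle\le h(u) \text{ for all } u\in S^{n-1}\}.$$
For $q>0$ put $N:=n+q-1$. The chord integral
$$I_q(K):=\frac1{n\kappa_n}\int_{S^{n-1}}\int_{\theta^\perp}vol_1(K\cap(x+\RR\theta))^q\,dx\,d\theta$$
is monotone and homogeneous of degree $N$, hence continuous on $\KE^n$. The cone-chord measure of a Borel set $\omega\subset S^{n-1}$ is
\begin{equation}\label{defG}
G_q(K,\omega):=\frac{2q}{Nn\kappa_n}\int_{\nu_K^{-1}(\omega)}\langle z,\nu_K(z)\rangle\int_{\langle\theta,\nu_K(z)\rangle<0}\rho_{K-z}(\theta)^{q-1}\,d\theta\,dz .
\end{equation}
Thus $G_1(K,\cdot)$ is the cone-volume measure, and $G_{n+1}(K,\cdot)$ is the cone-volume measure multiplied by $(n+1)vol_n(K)/\kappa_n$. Our main results are the following.

\begin{theorem}\label{th1}
Let $1<q<n+1$ and let $\mu$ be a non-zero finite even Borel measure on $S^{n-1}$. There is $K\in\KE^n$ with $G_q(K,\cdot)=\mu$ if and only if
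\begin{equation}\label{mass}
\frac{\mu(L)}{|\mu|}<\frac{k+\min(k,q-1)}{n+q-1}
\end{equation}
for every subspace $L$ of dimension $k$, $1\le k\le n-1$.
\end{theorem}

\begin{theorem}\label{th2}
Let $q>0$. The map $K\mapsto G_q(K,\cdot)$ is injective on $\KE^n$ if and only if $1<q<n+1$.
\end{theorem}

The ``if'' part of Theorem \ref{th1} is the existence theorem of \cite{LXYZ}, which we quote. We use two more known facts, both valid for all $q>0$. First, by \cite{LXYZ}, for $K\in\KE^n$ and continuous $\psi:S^{n-1}\to\RR$
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}I_q([h_Ke^{t\psi}])=N\int_{S^{n-1}}\psi\,dG_q(K,\cdot).
\end{equation}
For $\psi=1$ this gives $|G_q(K,\cdot)|=I_q(K)$. Second, $G_q(K,\cdot)$ is weakly continuous in $K$, by Xi, Yang, Zhang and Zhao \cite{XYZZ}.

For $q>1$ let $\alpha:=n+1-q$ and
\begin{align*}
E(K)&:=\int_K\int_K|x-y|^{-\alpha}\,dy\,dx,\\
\Gamma_K(\omega)&:=2\int_{\nu_K^{-1}(\omega)}\int_K\langle z,\nu_K(z)\rangle\,|z-y|^{-\alpha}\,dy\,dz .
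\end{align*}
Polar coordinates give $I_q(K)=cE(K)$ and $NG_q(K,\cdot)=c\,\Gamma_K$ with $c=q(q-1)/(n\kappa_n)$. In particular,
\begin{equation}\label{total}
|\Gamma_K|=(n+q-1)\,E(K).
\end{equation}

The idea behind Theorem \ref{th1} comes from the work of K\"onig and Koldobsky \cite{KK} on the perimeter of sections of the cube. They express the perimeter as a weighted sum of the volumes of the cones over the facets of the section. Instead of evaluating these volumes, they retain two linear constraints: the sum is known, and each term is bounded by means of the Brunn-Minkowski inequality. For $M\in\KE^d$ let $D_M$ be the measure $h_M\,dS_M$, that is, $d$ times the cone-volume measure. The constraints read as follows, with $M|F$ denoting the orthogonal projection onto $F$.

\begin{prop}\label{constr}
Let $M\in\KE^d$ and let $F\subset\RR^d$ be a subspace of dimension $j$, $1\le j<d$. Then
\begin{equation}\label{lp}
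|D_M|=d\ vol_d(M),\qquad D_M(F)\le j\ vol_d(M).
\end{equation}
The inequality is strict if $vol_{d-j}(M\cap(x+F^\perp))=0$ for all $x$ in a subset of positive $(j-1)$-dimensional measure of the relative boundary of $M|F$.
\end{prop}

For hyperplane sections of the cube and $j=1$, these are the constraints in Propositions 3 and 4 of \cite{KK}. The general statement is also known: it is due to Henk, Sch\"urmann and Wills \cite{HSW} and He, Leng and Li \cite{HLL} for polytopes, and to \cite{BLYZ2} for convex bodies.

The measure $\Gamma_K$ is again a weighted cone volume. However, the weight varies along each facet and depends on the whole body, so we do not apply \eqref{lp} to $K$ itself. We cut $K\times K$ in two ways, into parallel sections and into tubes around the diagonal:
$$K(w):=\Big(K+\frac w2\Big)\cap\Big(K-\frac w2\Big),\qquad M(r):=\{(x,y)\in K\times K\ |\ |x-y|\le r\}.$$
For $K\in\KE^n$ we have $M(r)\in\KE^{2n}$ if $r>0$, and $K(w)\in\KE^n$ if $w\in2\,{\rm int}\,K$. For other $w$ put $D_{K(w)}:=0$.

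\begin{prop}\label{formulas}
Let $1<q<n+1$ and $K\in\KE^n$. Then
\begin{equation}\label{E}
E(K)=\int_{\RR^n}vol_n(K(w))\,\frac{dw}{|w|^{\alpha}}=\alpha\int_0^\infty vol_{2n}(M(r))\,\frac{dr}{r^{\alpha+1}} .
\end{equation}
For a Borel set $\omega\subset S^{n-1}$ and $\hat\omega:=(\omega\times\{0\})\cup(\{0\}\times\omega)\subset S^{2n-1}$,
\begin{align}
\Gamma_K(\omega)&=\int_{\RR^n}D_{K(w)}(\omega)\,\frac{dw}{|w|^{\alpha}}+\int_{\nu_K^{-1}(\omega)}\int_K\frac{\langle z-y,\nu_K(z)\rangle}{|z-y|^{\alpha}}\,dy\,dz,\label{first}\\
\Gamma_K(\omega)&=\alpha\int_0^\infty D_{M(r)}(\hat\omega)\,\frac{dr}{r^{\alpha+1}} .\label{second}
\end{align}
\end{prop}

Each of the two formulas for $\Gamma_K$ produces one of the two terms of the minimum in \eqref{mass}. The use of tubes parallels the use of the level sets of the weight by B\"or\"oczky, Henk and Pollehn \cite{BHP}.

The tubes also lead to uniqueness. Here we need the logarithmic Brunn-Minkowski inequality, conjectured in \cite{BLYZ1} and proved in the preprint \cite{O}: for all $d$, all $A_0,A_1\in\KE^d$ and $0\le\lambda\le1$,
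\begin{equation}\label{logBM}
vol_d([h_{A_0}^{1-\lambda}h_{A_1}^\lambda])\ge vol_d(A_0)^{1-\lambda}\,vol_d(A_1)^\lambda .
\end{equation}
No information on its equality cases is required. Theorem \ref{th1} and the non-uniqueness part of Theorem \ref{th2} do not depend on \eqref{logBM}.

\begin{prop}\label{concave}
Let $1<q<n+1$, $K_0,K_1\in\KE^n$ and $K_\lambda:=[h_{K_0}^{1-\lambda}h_{K_1}^\lambda]$. Then $\varphi(\lambda):=\log I_q(K_\lambda)$ is concave on $[0,1]$. It is affine if and only if $K_1$ is a dilate of $K_0$.
\end{prop}

\begin{corollary}\label{logM}
For $1<q<n+1$ and $K_0,K_1\in\KE^n$,
$$\frac N{I_q(K_0)}\int_{S^{n-1}}\log\frac{h_{K_1}}{h_{K_0}}\ dG_q(K_0,\cdot)\ \ge\ \log\frac{I_q(K_1)}{I_q(K_0)},$$
with equality if and only if $K_1$ is a dilate of $K_0$.
\end{corollary}

\section{Constraints on the cone volumes}

We first recall the proof of the constraints, since we need the criterion for strict inequality.

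{\bf Proof of Proposition \ref{constr}.}\\
The identity is the decomposition of $M$ into cones with vertex $0$. Let $P:=M|F$ and $f(x):=vol_{d-j}(M\cap(x+F^\perp))$ for $x\in P$. A boundary point of $M$ has an outer normal in $F$ exactly when it projects into the relative boundary $\partial P$. Hence
$$D_M(F)=\int_{\partial P}\langle x,\nu_P(x)\rangle\,f(x)\,dx,$$
where for $j=1$ the integral is a sum over two points. Decomposing $P$ into cones, we get
$$j\ vol_d(M)=j\int_Pf=\int_{\partial P}\langle x,\nu_P(x)\rangle\int_0^1f(sx)\,js^{j-1}\,ds\,dx .$$
By the Brunn-Minkowski inequality, the even function $f^{1/(d-j)}$ is concave on $P$. Thus $f(sx)\ge f(x)$ for $0\le s\le1$, which gives the inequality. Since $f(sx)>0$ for $s<1$, it is strict under the stated condition. \eop

{\bf Proof of Proposition \ref{formulas}.}\\
a) The first identity in \eqref{E} is the substitution $w=x-y$. The second follows from
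\begin{equation}\label{layer}
|w|^{-\alpha}=\alpha\int_{|w|}^\infty r^{-\alpha-1}\,dr .
\end{equation}
All integrals are finite because $0<\alpha<n$.

b) Let $w\in2\,{\rm int}\,K$. The boundary of $K(w)$ is the union of the two sets
$$\Sigma_\pm(w):=\Big\{z\pm\frac w2\ \Big|\ z\in\partial K,\ z\pm w\in K\Big\}.$$
Their intersection is a translate of $\partial K\cap(\partial K+w)$. It has surface measure zero for almost all $w$, since by Fubini's theorem
$$\int_{\RR^n}vol_{n-1}(\partial K\cap(\partial K+w))\,dw=\int_{\partial K}vol_n(z-\partial K)\,dz=0 .$$
At almost every point $z\pm\frac w2$ of $\Sigma_\pm(w)$, the outer normal of $K(w)$ is $\nu_K(z)$. Therefore, for almost all $w\in\RR^n$,
$$D_{K(w)}(\omega)=\sum_\pm\int_{\nu_K^{-1}(\omega)}{\bf 1}_K(z\pm w)\,\Big\langle z\pm\frac w2,\nu_K(z)\Big\rangle\,dz .$$
We multiply by $|w|^{-\alpha}$, integrate over $w$ and substitute $y=z\pm w$. Both summands give the same result, and
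$$\int_{\RR^n}D_{K(w)}(\omega)\,\frac{dw}{|w|^{\alpha}}=\int_{\nu_K^{-1}(\omega)}\int_K\frac{\langle z+y,\nu_K(z)\rangle}{|z-y|^{\alpha}}\,dy\,dz .$$
Since $2z=(z+y)+(z-y)$, this is \eqref{first}.

c) The boundary of $M(r)$ consists of three parts, where $x\in\partial K$, $y\in\partial K$ or $|x-y|=r$, respectively. They overlap in sets of surface measure zero. Almost everywhere on these parts the outer normals are
$$(\nu_K(x),0),\qquad(0,\nu_K(y)),\qquad\frac{(x-y,\,y-x)}{\sqrt2\,r}.$$
Normals of the third kind do not belong to $\hat\omega$. Hence
$$D_{M(r)}(\hat\omega)=2\int_{\nu_K^{-1}(\omega)}\langle z,\nu_K(z)\rangle\ vol_n(K\cap(z+rB))\,dz,$$
and \eqref{second} follows from \eqref{layer}. \eop

{\bf Proof of Theorem \ref{th1}.}\\
Sufficiency is proved in \cite{LXYZ}. For necessity, let $K\in\KE^n$ and let $L$ be a subspace of dimension $k$, $1\le k\le n-1$. In view of \eqref{total} we have to show that
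\begin{equation}\label{goal}
\Gamma_K(L)<(k+q-1)\,E(K)\qquad\text{and}\qquad\Gamma_K(L)<2k\,E(K).
\end{equation}

(a) For the first bound we estimate the mass outside $L$ from below. Let $\omega:=S^{n-1}\setminus L$. The two constraints \eqref{lp} for the section $K(w)$ give
$$D_{K(w)}(\omega)=|D_{K(w)}|-D_{K(w)}(L)\ge(n-k)\,vol_n(K(w)).$$
By \eqref{E}, the first term on the right side of \eqref{first} is therefore at least $(n-k)E(K)$. The second term is strictly positive. Indeed, $\langle z-y,\nu_K(z)\rangle>0$ for $y\in{\rm int}\,K$, and $S_K(\omega)>0$ because the surface area measure of a convex body is not concentrated on a proper subspace. Thus $\Gamma_K(\omega)>(n-k)E(K)$, and by \eqref{total}
$$\Gamma_K(L)<\big((n+q-1)-(n-k)\big)\,E(K)=(k+q-1)\,E(K).$$

(b) For the second bound let $\omega:=L\cap S^{n-1}$ and $F:=L\times L$. Then $\hat\omega\subset F$ and $\dim F=2k$, so that by \eqref{lp}
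\begin{equation}\label{tube}
D_{M(r)}(\hat\omega)\le D_{M(r)}(F)\le2k\ vol_{2n}(M(r)).
\end{equation}
We claim that the last inequality is strict for small $r$. Choose $\varrho>0$ with $\varrho B\subset K$, let $0<r<\varrho$ and consider
$$U:=\{(x,y)\in F\ |\ |x|<\varrho,\ |y|<\varrho,\ |x-y|=r\}.$$
This is a non-empty relatively open piece of a smooth hypersurface in $F$, so it has positive $(2k-1)$-dimensional measure. We have $U\subset M(r)\cap F$, and all points of $M(r)|F$ satisfy $|x-y|\le r$. Hence $U$ lies in the relative boundary of $M(r)|F$. If $(x,y)\in U$, $v,v'\in L^\perp$ and $(x+v,y+v')\in M(r)$, then $r^2+|v-v'|^2\le r^2$, that is, $v=v'$. So the fibre of $M(r)$ over $(x,y)$ has dimension at most $n-k<2(n-k)$, and the claim follows from Proposition \ref{constr}.

Integrating \eqref{tube} and using \eqref{second} and \eqref{E}, we obtain $\Gamma_K(L)<2kE(K)$. This proves \eqref{goal}. \eop

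\section{Interpolating between two solutions}

We now allow the cross-section of the tubes to vary. For positive even continuous functions $h,g$ on $S^{n-1}$ let
$$M(h,g):=\{(x,y)\in[h]\times[h]\ |\ x-y\in[g]\},\qquad W(h,g):=vol_{2n}(M(h,g)).$$
The covariogram $c_K(w):=vol_n(K(w))$ is even and continuous, and
\begin{equation}\label{cov}
W(h,g)=\int_{[g]}c_{[h]}(w)\,dw .
\end{equation}
The next lemma is of the same type as Saroglou's transfer of \eqref{logBM} to log-concave measures \cite{Sa}.

\begin{lemma}\label{joint}
For positive even continuous $h_0,h_1,g_0,g_1$ and $0\le\lambda\le1$,
$$W(h_0^{1-\lambda}h_1^\lambda,\ g_0^{1-\lambda}g_1^\lambda)\ge W(h_0,g_0)^{1-\lambda}\,W(h_1,g_1)^\lambda .$$
\end{lemma}

{\bf Proof.} Let $A_i:=M(h_i,g_i)\in\KE^{2n}$. For $u\in S^{n-1}$, the support function of $A_i$ is at most $h_i(u)$ at $(u,0)$ and at $(0,u)$, and at most $g_i(u)$ at $(u,-u)$. Since $h_{A_0}^{1-\lambda}h_{A_1}^\lambda$ is homogeneous of degree one, it follows that
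$$[h_{A_0}^{1-\lambda}h_{A_1}^\lambda]\subset M(h_0^{1-\lambda}h_1^\lambda,\ g_0^{1-\lambda}g_1^\lambda).$$
Now apply \eqref{logBM} in dimension $2n$. \eop

We also need two standard facts, whose short proofs are in the Appendix. Part (a) is a special case of Dubuc's description \cite{D} of equality in the Pr\'ekopa-Leindler inequality.

\begin{lemma}\label{tech}
(a) Let $f_0,f,f_1$ be positive continuous functions on $\RR$ with the same finite integral, and assume that $f(\frac{s+t}2)^2\ge f_0(s)f_1(t)$ for all $s,t$. Then there is $b\in\RR$ with $f_0(s-b)=f(s)=f_1(s+b)$ for all $s$.\\
(b) Let $\psi$ be continuous on $S^{n-1}$ and let $\rho_t$ be the radial function of $[e^{t\psi}]$. Then $\rho_t(\theta)=1+t\psi(\theta)+o(t)$ as $t\to0$, uniformly in $\theta$.
\end{lemma}

In the following proof, concavity is obtained by integrating out a scale parameter, a device used by Eskenazis, Nayar and Tkocz \cite{ENT} for Gaussian mixtures. The equality case is then found by deforming the tubes.

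{\bf Proof of Proposition \ref{concave}.}\\
i) Let $h_\lambda:=h_{K_0}^{1-\lambda}h_{K_1}^\lambda$ and
$$f_\lambda(s):=\alpha\,e^{-\alpha s}\,W(h_\lambda,e^s),\qquad s\in\RR .$$
By \eqref{E}, $\int_\RR f_\lambda=E(K_\lambda)$. By Lemma \ref{joint}, $(\lambda,s)\mapsto f_\lambda(s)$ is log-concave on $[0,1]\times\RR$. The Pr\'ekopa-Leindler inequality shows that $\log E(K_\lambda)$, and hence $\varphi$, is concave. Replacing $K_1$ by a dilate adds a linear function to $\varphi$. In particular, $\varphi$ is affine if $K_1$ is a dilate of $K_0$.

ii) Assume that $\varphi$ is affine. After dilating $K_1$ we may assume that it is constant, and we have to show that $K_0=K_1$. By Lemma \ref{tech} (a) there is $b$ with
$$f_0(s-b)=f_{1/2}(s)=f_1(s+b),\qquad s\in\RR .$$
Let $v_i:=vol_n(K_i)$. By \eqref{cov},
$$f_i(s)=\alpha\,e^{-\alpha s}\,v_i^2\ \text{ for large }s,\qquad f_i(s)\sim\alpha\,\kappa_n\,e^{(n-\alpha)s}\,v_i\ \text{ as }s\to-\infty .$$
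The first relation gives $v_1/v_0=e^{\alpha b}$ and the second gives $v_1/v_0=e^{-2(n-\alpha)b}$. Hence $(2n-\alpha)b=0$, so $b=0$ and
\begin{equation}\label{same}
W(h_0,r)=W(h_{1/2},r)=W(h_1,r)\qquad\text{for all }r>0 .
\end{equation}

iii) Fix $r>0$ and an even continuous function $\psi$. By Lemma \ref{joint},
\begin{equation}\label{product}
W(h_0,re^{t\psi})\ W(h_1,re^{-t\psi})\le W(h_{1/2},r)^2,\qquad t\in\RR,
\end{equation}
and by \eqref{same} equality holds at $t=0$. In polar coordinates, \eqref{cov} reads
$$W(h_i,re^{t\psi})=\int_{S^{n-1}}\int_0^{r\rho_t(\theta)}c_{K_i}(\tau\theta)\,\tau^{n-1}\,d\tau\,d\theta .$$
By Lemma \ref{tech} (b), this is differentiable at $t=0$ with derivative
$$r^n\int_{S^{n-1}}\psi(\theta)\,c_{K_i}(r\theta)\,d\theta .$$
The left side of \eqref{product} is maximal at $t=0$, so its derivative vanishes there. Using \eqref{same} once more, we find
$$\int_{S^{n-1}}\psi(\theta)\,\big(c_{K_0}(r\theta)-c_{K_1}(r\theta)\big)\,d\theta=0 .$$
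We choose $\psi(\theta)=c_{K_0}(r\theta)-c_{K_1}(r\theta)$. As $r$ is arbitrary, it follows that $c_{K_0}=c_{K_1}$. But $\{c_K>0\}=2\,{\rm int}\,K$ for $K\in\KE^n$, so $K_0=K_1$. \eop

{\bf Proof of Corollary \ref{logM}.}\\
By \eqref{var} with $\psi=\log(h_{K_1}/h_{K_0})$, the left side is $\varphi'(0)$. The right side is $\varphi(1)-\varphi(0)$. A concave function satisfies $\varphi'(0)\ge\varphi(1)-\varphi(0)$, with equality exactly when it is affine. \eop

The passage between such an inequality and uniqueness, in both directions, follows the scheme of \cite{BLYZ1}. For dual curvature measures compare \cite{XY}.

{\bf Proof of Theorem \ref{th2}.}\\
(a) Let $1<q<n+1$ and $G_q(K_0,\cdot)=G_q(K_1,\cdot)=\mu$. Then $I_q(K_0)=I_q(K_1)=|\mu|$. Corollary \ref{logM}, applied in both orders, shows that $\int\log(h_{K_1}/h_{K_0})\,d\mu$ is both non-negative and non-positive. So equality holds and $K_1$ is a dilate of $K_0$. Since the chord integrals agree, $K_0=K_1$.

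(b) For $T\ge0$ consider the boxes
$$Q_T:=[-e^T,e^T]\times[-e^{-T},e^{-T}]\times[-1,1]^{n-2}.$$
They have the same volume and the same cone-volume measure. Thus $G_q(Q_T,\cdot)$ does not depend on $T$ if $q=1$ or $q=n+1$.

(c) Let $0<q<1$ or $q>n+1$. We first check that $I_q(Q_T)\to\infty$ as $T\to\infty$. For $q>n+1$,
$$E(Q_T)\ge\int_{Q_T}\int_{Q_T}|x_1-y_1|^{q-n-1}\,dy\,dx=C(n,q)\,e^{(q-n-1)T}$$
with $C(n,q)>0$. For $q<1$, a chord of $Q_T$ in direction $\theta$ has length $X\le2e^{-T}/|\theta_2|$. Hence $X^q\ge X\,(e^T|\theta_2|/2)^{1-q}$ and
$$I_q(Q_T)\ge\frac{2^n}{n\kappa_n}\Big(\frac{e^T}2\Big)^{1-q}\int_{S^{n-1}}|\theta_2|^{1-q}\,d\theta .$$

For $K,A\in\KE^n$ define
$$\Phi_K(A):=\log I_q(A)-\frac N{I_q(K)}\int_{S^{n-1}}\log h_A\ dG_q(K,\cdot).$$
This is continuous in $(K,A)$ and invariant under dilations of $A$. The measure $G_q(Q_0,\cdot)$ is carried by the vectors $\pm e_i$, with equal masses. Hence $\Phi_{Q_0}(Q_T)=\log I_q(Q_T)$, and we can fix $T$ with $\Phi_{Q_0}(Q_T)>\Phi_{Q_0}(Q_0)$. Choose $K\in\KE^n$, with smooth boundary and positive curvature, so close to $Q_0$ that
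\begin{equation}\label{notmax}
\Phi_K(Q_T)>\Phi_K(K).
\end{equation}

We claim that $\Phi_K$ attains its maximum on $\KE^n$. There is $\varrho>0$ such that at every $z\in\partial K$ a ball of radius $\varrho$ touches $\partial K$ from inside. So in the inner integral of \eqref{defG}
$$2\varrho\,|\langle\theta,\nu_K(z)\rangle|\le\rho_{K-z}(\theta)\le{\rm diam}\,K .$$
As $q-1>-1$, this integral is bounded in $z$. Since $S_K$ has a bounded density, so has $G_q(K,\cdot)$.

Let $A\in\KE^n$ have circumradius 1. Then $h_A(u)\ge|\langle u,e\rangle|$ for some unit vector $e$. Moreover $I_q(A)\le C\,vol_n(A)^{\min(q,1)}$, by H\"older's inequality if $q<1$, and because all chords have length at most 2 if $q>1$. Therefore
$$\Phi_K(A)\le\min(q,1)\,\log vol_n(A)+C'$$
with $C'$ independent of $A$. A maximizing sequence of circumradius 1 thus has volumes bounded from below, and Blaschke's selection theorem yields a maximizer $A\in\KE^n$. We dilate it so that $I_q(A)=I_q(K)$.

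Let $\psi$ be even and continuous. The support function of $[h_Ae^{t\psi}]$ is at most $h_Ae^{t\psi}$. Hence
$$t\mapsto\log I_q([h_Ae^{t\psi}])-\frac{Nt}{I_q(K)}\int_{S^{n-1}}\psi\,dG_q(K,\cdot)$$
is maximal at $t=0$. By \eqref{var}, $\int\psi\,dG_q(A,\cdot)=\int\psi\,dG_q(K,\cdot)$. Both measures are even, so they coincide. By \eqref{notmax}, $A\ne K$. \eop

{\bf Remarks.}\\
(a) By Theorems \ref{th1} and \ref{th2}, for $1<q<n+1$ the map $K\mapsto G_q(K,\cdot)$ is a bijection from $\KE^n$ onto the set of non-zero finite even measures satisfying \eqref{mass}. At the endpoints $q=1$ and $q=n+1$, the right side of \eqref{mass} becomes $k/n$, and existence is settled by \cite{BLYZ2}.

(b) We do not characterize the cone-chord measures for $0<q<1$ or $q>n+1$, nor those of non-symmetric bodies. Symmetry of $K$ is needed in Section 2 to make $K(w)$ and $M(r)$ symmetric.

\section{An application to the dual Minkowski problem}\label{dual}

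For $q>0$ and $K\in\KE^n$, the $q$-th dual curvature measure and its total mass are
$$\widetilde C_q(K,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}\langle z,\nu_K(z)\rangle\,|z|^{q-n}\,dz,\qquad\widetilde V_q(K)=\frac qn\int_K|x|^{q-n}\,dx .$$
By \cite{HLYZ}, for continuous $\psi$
\begin{equation}\label{var2}
\frac d{dt}\Big|_{t=0}\widetilde V_q([h_Ke^{t\psi}])=q\int_{S^{n-1}}\psi\,d\widetilde C_q(K,\cdot).
\end{equation}
The argument of the previous section, again based on \eqref{logBM}, extends the planar uniqueness theorem of \cite{XY} to all dimensions.

\begin{theorem}
Let $0<q<n$ and $K_0,K_1\in\KE^n$. If $\widetilde C_q(K_0,\cdot)=\widetilde C_q(K_1,\cdot)$, then $K_0=K_1$.
\end{theorem}

{\bf Proof.} Let $\widetilde W(h,g):=vol_n([h]\cap[g])$. The support function of $[h]\cap[g]$ is at most $\min(h,g)$. So \eqref{logBM} in dimension $n$ shows that Lemma \ref{joint} holds for $\widetilde W$. With $h_\lambda$ as before, put
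$$f_\lambda(s):=e^{(q-n)s}\,\widetilde W(h_\lambda,e^s).$$
This is log-concave in $(\lambda,s)$, and by \eqref{layer}, with $n-q$ in place of $\alpha$,
$$\widetilde V_q([h_\lambda])=\frac{q(n-q)}n\int_\RR f_\lambda(s)\,ds .$$
Thus $\log\widetilde V_q([h_\lambda])$ is concave on $[0,1]$. By assumption it takes the same value at both endpoints, and by \eqref{var2} it has the same derivative there. Hence it is constant.

Lemma \ref{tech} (a) gives $f_0(s-b)=f_{1/2}(s)=f_1(s+b)$ for some $b$. For sufficiently negative $s$ we have $f_0(s)=f_1(s)=\kappa_ne^{qs}$, so $b=0$. Consequently \eqref{same} and \eqref{product} hold for $\widetilde W$.

For all but countably many $r>0$, the sets $\{\rho_{K_i}=r\}$, $i=0,1$, have measure zero in $S^{n-1}$. For such $r$, Lemma \ref{tech} (b) and dominated convergence show that
$$\widetilde W(h_i,re^{t\psi})=\frac1n\int_{S^{n-1}}\min\big(\rho_{K_i}(\theta),r\rho_t(\theta)\big)^n\,d\theta$$
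has derivative $r^n\int_{S^{n-1}}\psi(\theta)\,{\bf 1}_{K_i}(r\theta)\,d\theta$ at $t=0$. By \eqref{same} and \eqref{product}, the two derivatives agree for every even continuous $\psi$. Since $K_0$ and $K_1$ are symmetric, ${\bf 1}_{K_0}(r\theta)={\bf 1}_{K_1}(r\theta)$ for almost all $\theta$. So ${\bf 1}_{K_0}={\bf 1}_{K_1}$ almost everywhere, and $K_0=K_1$. \eop

\section{Appendix}

{\bf Proof of Lemma \ref{tech} (a).}\\
We may assume that the integrals equal 1. Let $T_i:(0,1)\to\RR$ be the inverse of the distribution function of $f_i$. It is an increasing $C^1$-diffeomorphism with $f_i(T_i)\,T_i'=1$. Then $T:=(T_0+T_1)/2$ is also an increasing diffeomorphism onto $\RR$, and
$$f(T)\,T'\ge\sqrt{f_0(T_0)f_1(T_1)}\ \frac{T_0'+T_1'}2\ge\sqrt{f_0(T_0)\,T_0'\,f_1(T_1)\,T_1'}=1 .$$
The left side is continuous and has integral 1 over $(0,1)$, so equality holds throughout. Thus $T_0'=T_1'=T'$, which means that $T_0=T-b$ and $T_1=T+b$ for some constant $b$. Finally, $f_0(T-b)=f(T)=f_1(T+b)=1/T'$. \eop

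{\bf Proof of Lemma \ref{tech} (b).}\\
By the definition of the Wulff shape,
$$\rho_t(\theta)=\min\Big\{\frac{e^{t\psi(u)}}{\langle u,\theta\rangle}\ \Big|\ u\in S^{n-1},\ \langle u,\theta\rangle>0\Big\}.$$
Let the minimum be attained at $u$. Comparing with $\theta$, we get
$$e^{t\psi(u)}\le\rho_t(\theta)\le e^{t\psi(\theta)},\qquad\langle u,\theta\rangle\ge e^{-2|t|\,\|\psi\|_\infty}.$$
So $|u-\theta|\to0$ as $t\to0$, uniformly in $\theta$, and the claim follows from the uniform continuity of $\psi$. \eop

\end{document}
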